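\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,tikz-cd}
\usepackage[british]{babel}
\usepackage[a4paper,margin=3.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\nCat}[1]{#1\mathbf{Cat}}
\newcommand{\omegaCat}{\nCat{\omega}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sus}{\mathsf{S}}
\newcommand{\comp}[1]{*_{#1}}
\newcommand{\eqdef}{\coloneqq}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}

\title{Left properness and localisation for strict $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

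\begin{abstract}
Lack proved that the folk model structure on strict $2$-categories is proper.
We show that left properness fails in every higher dimension, and that no other choice of cofibrations restores it.
The same holds for strict $n$-groupoids and $(n,p)$-categories.
We then locate the failure exactly: attaching a $k$-cell preserves equivalences of strict $n$-categories if and only if $k \le 1$ or $k \ge n$.
Finally, we prove that for $n \ge 3$, the left Bousfield localisation which inverts the $k$-cells exists as a Quillen model structure only when $k = n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Strict $n$-categories, for $0 \le n \le \omega$, are built by attaching cells.
The folk model structure of Lafont, M\'etayer and Worytkiewicz \cite{LMW} organises this process into a homotopy theory.
Its cofibrations are generated by the attachments of a single cell, and its weak equivalences, which we call \emph{folk equivalences}, generalise equivalences of categories and biequivalences of $2$-categories.

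A basic question is whether attaching the same cell to two equivalent $n$-categories produces equivalent results.
This is the question of \emph{left properness}: is the pushout of a folk equivalence along a cofibration a folk equivalence?
A positive answer would allow one to compute homotopy pushouts without first resolving every object by a polygraph.
It would also guarantee the existence of left Bousfield localisations, such as those which force all cells above a given dimension to be weakly invertible.

The dual property, right properness, is automatic because every object is fibrant.
Left properness is automatic for $n \le 1$, where every object is cofibrant, and it is a theorem of Lack for $n = 2$ \cite[Section 6]{Lack}.
To our knowledge, the question has remained open for $3 \le n \le \omega$.
We answer it in all these dimensions, together with the corresponding question about inverting cells.

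\subsection*{Endomorphisms created by the exchange law}

The obstruction is a relative of the Eckmann--Hilton argument.
Let $t$ be a $1$-cell from an object to itself, and let $x$ be a $2$-cell from the identity of that object to itself.
The whiskered cells $x \comp{0} t$ and $t \comp{0} x$ may be distinct, and joined by an invertible $3$-cell $\mu$.
Up to equivalence, this situation can be indistinguishable from one in which they are equal and $\mu$ is an identity.

Now attach a $2$-cell $\alpha$ from $t$ to the identity.
The exchange law forces the two whiskered cells to become equal after composition with $\alpha$, so that $\mu \comp{1} \alpha$ is an endomorphism.
In the second situation this endomorphism is an identity, while in the first it need not be.
An instance with only sixteen $3$-cells gives our first result (Theorem \ref{thm:not_proper} and Corollary \ref{cor:proper_iff}).

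\begin{thm*}
Let $\mathcal{C}$ be a full subcategory of the category of strict $\omega$-categories which contains the finite strict $3$-groupoids.
No model structure on $\mathcal{C}$ whose weak equivalences are the folk equivalences is left proper.
The folk model structure on strict $n$-categories is left proper if and only if $n \le 2$.
\end{thm*}

Suspension moves the obstruction to higher dimensions.
It always needs two dimensions below the attached cell and one above it, and we show that no other obstruction exists (Theorem \ref{thm:cells}).
Here, attaching an $(n+1)$-cell to an $n$-category means identifying two parallel $n$-cells.

\begin{thm*}
Let $1 \le n \le \omega$.
Attaching a $k$-cell preserves folk equivalences of strict $n$-categories if and only if $k \le 1$ or $k \ge n$.
\end{thm*}

\subsection*{Inverting cells}

Left properness is sufficient for a combinatorial model category to have left Bousfield localisations, but it is not necessary.
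One could thus still hope that the localisations of practical interest exist.
Write $O^k$ for the $k$-globe and $\kappa_k \colon O^k \to O^{k-1}$ for the functor which sends its top cell to an identity.
Localising at $\kappa_k$ is the usual way of making all $k$-cells invertible up to homotopy.
Our last result (Theorems \ref{thm:localisation} and \ref{thm:fibrant}) says that this is possible in the top dimension alone.

\begin{thm*}
Let $3 \le n \le \omega$.
\begin{enumerate}
    \item Let $J$ be a non-empty set of integers $k$ with $1 \le k \le n$.
    The left Bousfield localisation of the folk model structure on strict $n$-categories at $\{\kappa_k \mid k \in J\}$ exists if and only if $n$ is finite and $J = \{n\}$.
    \item Let $p \in \mathbb{N}$.
    The strict $n$-categories whose cells of dimension $> p$ are weakly invertible are the fibrant objects of a model structure with the folk cofibrations if and only if $n \le p + 1$.
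\end{enumerate}
\end{thm*}

\subsection*{Background on strict $\omega$-categories}

All higher categories and functors in this article are strict; a general reference is \cite{Polygraphs}.
An $\omega$-category has a set of $j$-cells for each $j \in \mathbb{N}$, which includes the identities of lower cells.
It is \emph{finite} if each of these sets is finite.
We write $a \comp{i} b$ for the composite of $a$ followed by $b$ along their $i$-dimensional boundary, and a lower-dimensional cell in a composite stands for its iterated identity.
The \emph{exchange law} reads
\begin{equation*}
    (a \comp{j} b) \comp{i} (a' \comp{j} b') = (a \comp{i} a') \comp{j} (b \comp{i} b'), \qquad i < j.
\end{equation*}
Two $j$-cells are \emph{parallel} if $j = 0$ or if they have the same source and the same target.
For parallel $j$-cells $u, v$ of $C$, the cells of dimension $> j$ with $j$-source $u$ and $j$-target $v$ form an $\omega$-category $C(u,v)$.
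A $k$-cell $a \colon u \to v$ is \emph{weakly invertible} if, coinductively, there are a $k$-cell $a' \colon v \to u$ and weakly invertible cells $a \comp{k-1} a' \to \id_u$ and $a' \comp{k-1} a \to \id_v$.

An $n$-category is an $\omega$-category with only identities above dimension $n$.
It is an $(n,p)$-category if its cells of dimension $> p$ are strictly invertible, and an $n$-groupoid if this holds with $p = 0$.
These form reflective subcategories $\nCat{n}$ and $\nCat{(n,p)}$ of $\omegaCat$.

The \emph{suspension} $\sus C$ has two objects $0, 1$, with $\sus C(0,1) = C$ and no other cells except identities.
We give a cell of $C$ and the corresponding cell of $\sus^d C$ the same name; its dimension is raised by $d$, and $\comp{i}$ becomes $\comp{i+d}$.
The globes and their boundaries are $O^k \eqdef \sus^k \mathbf{1}$ and $\partial O^k \eqdef \sus^k \varnothing$, where $\mathbf{1}$ is terminal.

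We use the following four published results.
\begin{enumerate}
    \item[(F1)] The folk model structure on $\omegaCat$ is combinatorial, all its objects are fibrant, and the inclusions $\partial O^k \to O^k$ generate its cofibrations \cite{LMW}.
    Hence a functor $f$ is an acyclic fibration exactly when it is surjective on objects and, for all parallel $u, v$, each cell $fu \to fv$ is the image of a cell $u \to v$.
    \item[(F2)] The categories $\nCat{n}$ and $\nCat{(n,p)}$ have combinatorial model structures, also called folk, whose weak equivalences and fibrations are created by the inclusion into $\omegaCat$.
    Their cofibrations are generated by the reflections of the functors $\partial O^k \to O^k$ \cite{LMW, AraMetayer, AraLucas}.
    \item[(F3)] The linearisation functor $\lambda$, from $\omegaCat$ to non-negatively graded chain complexes with the projective model structure, is left Quillen \cite{Guetta, Polygraphs}.
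    The group $(\lambda C)_j$ is generated by the $j$-cells of $C$ subject to $[a \comp{i} b] = [a] + [b]$, and the differential is target minus source.
    \item[(F4)] Smith's theorem \cite[Theorem 1.7]{Beke}, in the form given in \cite{Barwick}.
    Let $I$ be a set of morphisms of a locally presentable category.
    Let $W$ be an accessible, accessibly embedded class of morphisms, closed under retracts and satisfying two-out-of-three.
    Suppose that $W$ contains the morphisms with the right lifting property against $I$, and that the $I$-cofibrations in $W$ are closed under pushouts and transfinite composites.
    Then $W$ and the $I$-cofibrations define a model structure.
    The accessibility hypothesis holds when $W$ is the preimage of the weak equivalences of a combinatorial model category under a left adjoint.
\end{enumerate}
It follows from (F1) that acyclic fibrations are surjective on cells of each dimension, and that they are stable under suspension, products and coproducts.

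We write $\Ho$ for the homotopy category and $\Map$ for the derived mapping spaces of a folk model structure.
Given a set $S$ of morphisms of $\nCat{n}$, an object $T$ is \emph{$S$-local} if $\Map(s,T)$ is a weak equivalence for all $s \in S$.
A morphism $g$ is an \emph{$S$-local equivalence} if $\Map(g,T)$ is a weak equivalence for all $S$-local $T$.
The left Bousfield localisation at $S$ \emph{exists} if the folk cofibrations and the $S$-local equivalences are the cofibrations and weak equivalences of a model structure \cite{Hirschhorn}.

\subsection*{Structure of the article}

Section \ref{sec:obstruction} constructs a $3$-category $P$ which is equivalent to a $2$-category, isolates the obstruction that it carries (Proposition \ref{prop:obstruction}), and deduces the failure of left properness.
Section \ref{sec:cells} contains the positive results.
We factor each acyclic fibration of $n$-categories into elementary collapses, compute their pushouts (Proposition \ref{prop:top}), and classify the cell attachments which preserve equivalences.
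Section \ref{sec:localisation} combines the two preceding sections to decide which localisations exist.

\subsection*{Related work}

The closest earlier result is Lack's theorem \cite{Lack}, for the model structure as corrected in \cite{LackBicat}.
Proposition \ref{prop:top} extends to all $n$ the part of that theorem which concerns cells of top dimension, and we follow Lack in reducing the question to pushouts of acyclic fibrations.
The term $h$-cofibration is taken from Batanin and Berger \cite{BataninBerger}.
Failures of left properness are known for some simplicial algebras \cite{Rezk} and for operads \cite{HRY}.
The fact behind our example, that the boundary of a $2$-cell acts trivially on the second homotopy group, is classical for crossed modules \cite{BHS}.

An example of a left Bousfield localisation which does not exist, due to Voevodsky, is recorded by Barwick \cite{Barwick}.
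Batanin and White \cite{BataninWhite} construct localisations without left properness as semi-model structures, and Henry and Loubaton \cite{HenryLoubaton} use semi-model structures on marked strict $\omega$-categories to study weakly invertible cells.
Corollary \ref{cor:variants} uses two theorems of Chanavat \cite{Chanavat} on stricter $n$-categories.

\section{An obstruction to left properness} \label{sec:obstruction}

\subsection{Null endomorphisms}

Throughout, $R$ is the ring $\mathbb{Z}/2$.

\begin{dfn}[Null endomorphism]
Let $m \ge 1$.
An $m$-cell of the form $z \colon u \to u$ is an \emph{endomorphism}.
It is \emph{null} if there is an $(m+1)$-cell $z \to \id_u$.
\end{dfn}

\begin{dfn}[Eilenberg--Mac Lane object]
For $m \ge 1$, let $T_m$ be the $m$-groupoid with one cell in each dimension $< m$, with $R$ as its set of $m$-cells, and in which every composition of $m$-cells is addition.
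\end{dfn}

\begin{rmk}
Every $m$-cell of $T_m$ is an endomorphism, and only $0$ is null.
Each $\omega$-category has a \emph{constant} functor to $T_m$, which factors through $\mathbf{1}$.
For an $(m-1)$-category, this is the only functor to $T_m$.
\end{rmk}

\begin{lem} \label{lem:null}
Functors preserve null endomorphisms.
If $q \colon C \to D$ is an acyclic fibration, then every endomorphism of $D$ lifts to an endomorphism of $C$, and an endomorphism $z$ of $C$ is null if and only if $qz$ is null.
\end{lem}
\begin{proof}
The first claim is immediate.
To lift an endomorphism of a cell $v$, choose $u$ with $qu = v$ and apply (F1) to the parallel pair $(u,u)$.
If $z \colon u \to u$ and $qz$ is null, apply (F1) to the parallel pair $(z, \id_u)$.
\end{proof}

\begin{lem} \label{lem:no_factorisation}
Let $g \colon C \to D$ and $c \colon C \to T$ be functors, and let $z$ be an endomorphism of $C$ such that $gz$ is null and $cz$ is not.
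Then $c$ does not factor through $g$ in $\Ho(\omegaCat)$.
\end{lem}
\begin{proof}
Choose acyclic fibrations $\pi_C \colon QC \to C$ and $\pi_D \colon QD \to D$ with cofibrant domains, and a functor $Qg \colon QC \to QD$ over $g$.
By Lemma \ref{lem:null}, $z$ lifts to an endomorphism $\tilde z$ of $QC$, and $Qg(\tilde z)$ is null.

Suppose that $c$ factors through $g$ in the homotopy category.
Since $T$ is fibrant, there is a functor $e \colon QD \to T$ such that $e \circ Qg$ is right homotopic to $c \circ \pi_C$.
Let $H$ be a homotopy, with values in a path object whose projections $p_0, p_1$ to $T$ are acyclic fibrations.
The endomorphism $p_0 H \tilde z = e(Qg(\tilde z))$ is null.
By Lemma \ref{lem:null}, so is $H \tilde z$, and then so is $p_1 H \tilde z = cz$, contrary to the hypothesis.
\end{proof}

\subsection{The $3$-category $P$}

For $\ell \ge 1$, let $[\ell] \eqdef \{0, \ldots, \ell - 1\}$.
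We identify $[\ell] \times [\ell']$ with $[\ell\ell']$ by $(i,j) \mapsto i\ell' + j$.
These identifications are strictly associative, with unit $[1]$.

\begin{dfn}[Cells of $P$ up to dimension $2$] \label{dfn:P}
There is a single object.
A $1$-cell is a function $h \colon [\ell] \to R$ with $\ell \ge 1$; we write $|h|$ for its domain, and specify it by the list of its values.
The composite of $1$-cells $h$ and $w$ is
\begin{equation*}
    h \comp{0} w \colon |h| \times |w| \to R, \qquad (i,j) \mapsto h(i) + w(j),
\end{equation*}
and the identity $1$-cell is $o \eqdef (0)$.

A $2$-cell $h \to h'$ is a triple $(\sigma, a, \varphi)$ consisting of a function $\sigma \colon |h| \to |h'|$ with $h' \circ \sigma = h$, an element $a \in R$, and a function $\varphi \colon |h| \to R$.
The identities are the triples $(\id, 0, 0)$.
Given $(\sigma,a,\varphi) \colon h \to h'$, $(\sigma',a',\varphi') \colon h' \to h''$ and $(\tau,b,\psi) \colon w \to w'$, we set
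\begin{align*}
    (\sigma,a,\varphi) \comp{1} (\sigma',a',\varphi') &\eqdef (\sigma' \circ \sigma,\; a + a',\; \varphi + \varphi' \circ \sigma), \\
    (\sigma,a,\varphi) \comp{0} (\tau,b,\psi) &\eqdef \big(\sigma \times \tau,\; a + b,\; (i,j) \mapsto \varphi(i) + \psi(j) + h(i)b\big).
\end{align*}
\end{dfn}

\begin{lem}
These data form a $2$-category.
\end{lem}
\begin{proof}
The unit laws, the preservation of identities by $\comp{0}$, and the associativity of $\comp{1}$ can be read off the formulas.
For the two remaining axioms, only the third components require a computation.

Let $(\rho, r, \chi)$ be a further $2$-cell.
Both bracketings of $(\sigma,a,\varphi) \comp{0} (\tau,b,\psi) \comp{0} (\rho,r,\chi)$ have third component
\begin{equation*}
    (i,j,l) \mapsto \varphi(i) + \psi(j) + \chi(l) + h(i)b + h(i)r + w(j)r.
\end{equation*}
For the exchange law, let $(\tau',b',\psi') \colon w' \to w''$.
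Composing first along $\comp{0}$ and then along $\comp{1}$ gives
\begin{equation*}
    (i,j) \mapsto \varphi(i) + \psi(j) + h(i)b + \varphi'(\sigma i) + \psi'(\tau j) + h'(\sigma i)b'.
\end{equation*}
The other order gives the same expression with $h(i)$ in place of $h'(\sigma i)$, and these two elements are equal.
\end{proof}

For a $2$-cell $u = (\sigma,a,\varphi)$ and $r \in R$, let $u + r$ be the $2$-cell obtained by adding the constant $r$ to $\varphi$.
This action of $R$ is free, because the domain of $\varphi$ is non-empty, and it satisfies
\begin{equation} \label{eq:additive}
    (u + r) \comp{i} (v + r') = (u \comp{i} v) + (r + r'), \qquad i \in \{0,1\}.
\end{equation}
Thus lying in the same orbit is a congruence on the $2$-cells.

\begin{dfn}[The $3$-category $P$ and its quotient]
The $3$-category $P$ has the cells of Definition \ref{dfn:P}, together with exactly one $3$-cell $u \to u + r$ for each $2$-cell $u$ and each $r \in R$.
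A $3$-cell is determined by its source and target, so its composites are given by \eqref{eq:additive} and satisfy all the axioms.

We let $\bar P$ be the $2$-category obtained by identifying $u$ with $u + r$, and $f \colon P \to \bar P$ the quotient functor, which sends every $3$-cell to an identity.
We let $c \colon P \to T_3$ send the $3$-cell $u \to u + r$ to $r$.
This assignment is additive for $\comp{2}$ by construction, and for $\comp{0}$ and $\comp{1}$ by \eqref{eq:additive}, so it is a functor.
For $d \ge 0$, we write $c_d \colon \sus^d P \to T_{d+3}$ for the functor which takes the same values on the corresponding $(d+3)$-cells.
\end{dfn}

\begin{dfn}[Distinguished cells] \label{dfn:cells}
Let $t \eqdef (1)$ and $s \eqdef (0,1)$, and let $x \colon o \to o$ be the $2$-cell $(\id, 1, 0)$.
Then
\begin{equation*}
    x \comp{0} t = (\id, 1, 0), \qquad t \comp{0} x = (\id, 1, 1),
\end{equation*}
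so there is a $3$-cell
\begin{equation*}
    \mu \colon x \comp{0} t \to t \comp{0} x \qquad \text{with } c(\mu) = 1.
\end{equation*}
Since $s \colon [2] \to R$ is a bijection, every $1$-cell has a unique $2$-cell of the form $(\sigma,0,0)$ to $s$.
We name three of these:
\begin{equation*}
    \beta \colon t \to s, \qquad \gamma \colon o \to s, \qquad \delta \colon t \comp{0} s \to s.
\end{equation*}
\end{dfn}

\begin{dfn}[The $3$-groupoid $G$]
Let $G \subseteq P$ consist of the object, the $1$-cells $o$ and $t$, and all higher cells between them.
Since $t \comp{0} t = o$ and all its $2$-cells have the form $(\id,a,\varphi)$, it is a $3$-groupoid, with eight $2$-cells and sixteen $3$-cells.
It contains $x$ and $\mu$.
We write $\bar G$ for its image in $\bar P$.
\end{dfn}

\begin{lem} \label{lem:f}
For all $d \ge 0$, the functors $\sus^d P \to \sus^d \bar P$ and $\sus^d G \to \sus^d \bar G$ induced by $f$ are acyclic fibrations.
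\end{lem}
\begin{proof}
It is enough to treat $d = 0$.
Both functors are bijective on objects and $1$-cells and surjective on $2$-cells.
Two $2$-cells with the same image are joined by a $3$-cell, and parallel cells of dimension $\ge 3$ are equal.
These are the lifting conditions of (F1).
\end{proof}

\subsection{Failure of left properness}

\begin{prop} \label{prop:obstruction}
Let $d \ge 0$, and consider a commutative diagram in $\omegaCat$
\begin{center}
\begin{tikzcd}
    \sus^d G \arrow[r, "F"] \arrow[d, "\sus^d f"'] & C \arrow[d, "g"] \arrow[r, "c'"] & T_{d+3} \\
    \sus^d \bar G \arrow[r] & D
\end{tikzcd}
\end{center}
in which $c' \circ F$ is the restriction of $c_d$.
Suppose that $C$ contains a $(d+2)$-cell $\alpha \colon Ft \to Fo$.
Then $c'$ does not factor through $g$ in $\Ho(\omegaCat)$.
In particular, $g$ is not a folk equivalence.
\end{prop}
\begin{proof}
Consider the $(d+3)$-cell $z \eqdef F\mu \comp{d+1} \alpha$.
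Write $y \eqdef Fx$, and write $1$ for the identity of $Fo$.
Since $o$ is itself an identity, $1$ is a unit for both $\comp{d}$ and $\comp{d+1}$.
By the exchange law, the source and target of $z$ are
\begin{align*}
    (y \comp{d} \id_{Ft}) \comp{d+1} (1 \comp{d} \alpha) &= y \comp{d} \alpha, \\
    (\id_{Ft} \comp{d} y) \comp{d+1} (\alpha \comp{d} 1) &= \alpha \comp{d} y.
\end{align*}
Two more uses of the exchange law give
\begin{align*}
    y \comp{d} \alpha &= (1 \comp{d+1} y) \comp{d} (\alpha \comp{d+1} 1) = \alpha \comp{d+1} y, \\
    \alpha \comp{d} y &= (\alpha \comp{d+1} 1) \comp{d} (1 \comp{d+1} y) = \alpha \comp{d+1} y.
\end{align*}
Hence $z$ is an endomorphism.
As $f\mu$ is an identity, so is $gz$.
On the other hand, $c'z = c_d(\mu) + c'(\id_\alpha)$ is the non-zero element of $R$.
Lemma \ref{lem:no_factorisation} now applies.
\end{proof}

\begin{thm} \label{thm:not_proper}
Let $\mathcal{C}$ be a full subcategory of $\omegaCat$ which contains the finite $3$-groupoids.
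No model structure on $\mathcal{C}$ whose weak equivalences are the folk equivalences is left proper.
\end{thm}
\begin{proof}
Fix a model structure on $\mathcal{C}$ with these weak equivalences.
Let $K \subseteq G$ be the $1$-groupoid with arrows $o$ and $t$.
Factor $K \to \mathbf{1}$ in $\mathcal{C}$ as a cofibration $K \to Y$ followed by a weak equivalence.
All $\omega$-categories are folk fibrant, so $Y \to \mathbf{1}$ is a folk acyclic fibration.
By (F1), $Y$ contains a $2$-cell $\alpha$ from the image of $t$ to the image of $o$.

Form the following two pushouts in $\mathcal{C}$.
\begin{center}
\begin{tikzcd}
    K \arrow[r, hook] \arrow[d] & G \arrow[r, "f"] \arrow[d, "F"] & \bar G \arrow[d] \\
    Y \arrow[r] & C \arrow[r, "g"] & D
\end{tikzcd}
\end{center}
The functor $c \colon G \to T_3$ and the constant functor $Y \to T_3$ agree on $K$.
Since $T_3$ belongs to $\mathcal{C}$, they induce $c' \colon C \to T_3$.
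By Proposition \ref{prop:obstruction}, $g$ is not a folk equivalence.
But $g$ is the pushout of $f$, which is a folk equivalence by Lemma \ref{lem:f}, along the cofibration $F$.
\end{proof}

\begin{cor} \label{cor:variants}
Let $3 \le n \le \omega$.
The folk model structures on $n$-categories, on $(n,p)$-categories for any $p$, and on stricter $n$-categories are not left proper.
\end{cor}
\begin{proof}
The first two cases follow from (F2).
For the third, Chanavat \cite{Chanavat} proves that stricter $n$-categories form a full subcategory of $\nCat{n}$ which contains all $3$-categories, and that their folk model structure is right transferred along the inclusion.
In each case Theorem \ref{thm:not_proper} applies.
\end{proof}

\begin{comm}
The example has a linear interpretation.
Under conjugation by $t$, the $2$-cells $o \to o$ of $G$ form the regular representation of the group of order two over $R$, and the $3$-cells kill its invariant line.
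Attaching $\alpha$ amounts to taking coinvariants, which sends the inclusion of that line to zero.
The endomorphism $z$ is the resulting kernel.
\end{comm}

\begin{rmk}
Theorem \ref{thm:not_proper} concerns model structures on the given category.
By Dugger's theorem \cite{Dugger}, each folk model structure in (F2) is Quillen equivalent to a left proper one on a category of simplicial presheaves.
\end{rmk}

\section{Attaching a single cell} \label{sec:cells}

\subsection{Collapses and their pushouts}

\begin{dfn}[Collapse]
Let $\ell \ge 1$.
A functor $q \colon C \to D$ is an \emph{$\ell$-collapse} if
\begin{enumerate}
    \item it is bijective on cells of dimension $\le \ell - 2$ and surjective on $(\ell-1)$-cells;
    \item for all parallel $(\ell-1)$-cells $u, v$, the functor $C(u,v) \to D(qu,qv)$ is an isomorphism.
\end{enumerate}
By (F1), every $\ell$-collapse is an acyclic fibration.
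\end{dfn}

\begin{dfn}[Transport system]
A \emph{transport system of level $\ell$} on $C$ consists of two pieces of data.
The first is an equivalence relation $\sim$ on $(\ell-1)$-cells, which relates only parallel cells and is compatible with $\comp{i}$ for $i < \ell - 1$.
The second is an $\ell$-cell $e(u,v) \colon u \to v$ for each pair $u \sim v$.
We require that, whenever the left-hand sides are defined,
\begin{align}
    e(u,u) = \id_u, \qquad e(u,v) \comp{\ell-1} e(v,w) &= e(u,w), \label{eq:transport1} \\
    e(u,v) \comp{i} e(u',v') &= e(u \comp{i} u', v \comp{i} v') \qquad (i < \ell - 1). \label{eq:transport2}
\end{align}
\end{dfn}

\begin{lem} \label{lem:quotient}
Let $e$ be a transport system of level $\ell$ on $C$.
The universal functor $C \to C/e$ which sends all the cells $e(u,v)$ to identities is an $\ell$-collapse.
Conversely, every $\ell$-collapse is of this form.
\end{lem}
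\begin{proof}
Let $u, v$ be parallel $(\ell-1)$-cells, and let $u' \sim u$ and $v' \sim v$.
By the exchange law, \emph{conjugation}
\begin{equation*}
    a \mapsto e(u',u) \comp{\ell-1} a \comp{\ell-1} e(v,v')
\end{equation*}
is a functor $C(u,v) \to C(u',v')$.
By \eqref{eq:transport1}, conjugations are closed under composition, and the conjugation from $C(u,v)$ to itself is the identity.
Thus they are isomorphisms, and the conjugacy class of a cell of $C(u,v)$ has exactly one member in each $C(u',v')$.

Let the cells of $C/e$ be the cells of $C$ in dimensions $\le \ell - 2$, the classes for $\sim$ in dimension $\ell - 1$, and the conjugacy classes in dimensions $\ge \ell$.
Sources, targets and identities descend to classes.
We compose classes by composing representatives.
A string of $i$-composable classes has $i$-composable representatives: if $i < \ell - 1$, any representatives will do; if $i = \ell - 1$, we choose them from left to right; if $i \ge \ell$, we choose them all in the same $C(u,v)$.
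The class of the composite is independent of these choices.
For $i < \ell - 1$, this follows from the compatibility of $\sim$ with $\comp{i}$, the exchange law and \eqref{eq:transport2}.
For $i = \ell - 1$, the two middle transport cells cancel by \eqref{eq:transport1}.
For $i \ge \ell$, it holds because conjugation is a functor.

The axioms which involve a single composition therefore descend from $C$.
An instance of the exchange law for $i < j$ involves two $j$-composable pairs of classes.
If $i < \ell - 1$, we represent the two pairs independently.
Otherwise, we represent the first pair in some $C(u,v)$, and the second in some $C(v,w)$ if $i = \ell - 1$, or in $C(u,v)$ if $i \ge \ell$.
In every case we obtain an instance of the exchange law of $C$.
So $C/e$ is an $\omega$-category, and the projection is an $\ell$-collapse by construction.

The cell $e(u,v)$ is conjugate to $\id_u$, so it becomes an identity in $C/e$.
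Any functor which sends all these cells to identities is constant on classes, and hence factors uniquely through $C/e$.

Conversely, let $q \colon C \to D$ be an $\ell$-collapse.
Put $u \sim v$ when $qu = qv$.
Such cells are parallel, and we let $e(u,v) \colon u \to v$ be the unique cell over $\id_{qu}$.
Uniqueness gives \eqref{eq:transport1} and \eqref{eq:transport2}.
The induced functor $C/e \to D$ is bijective in dimensions $\le \ell - 1$ and an isomorphism between each pair of parallel $(\ell-1)$-cells, so it is an isomorphism.
\end{proof}

\begin{lem} \label{lem:pushout_collapse}
Let $q \colon C \to D$ be an $\ell$-collapse, and let $F \colon C \to C'$ be bijective on cells of dimension $\le \ell - 1$.
Then the pushout of $q$ along $F$ in $\omegaCat$ is an $\ell$-collapse.
\end{lem}
\begin{proof}
Write $D = C/e$ by Lemma \ref{lem:quotient}.
By the hypothesis on $F$, the cells $Fe(u,v)$ form a transport system $Fe$ of level $\ell$ on $C'$.
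The universal property in Lemma \ref{lem:quotient} identifies the pushout with $C'/Fe$.
\end{proof}

\begin{lem} \label{lem:factor}
Let $1 \le n < \omega$.
Every acyclic fibration $q \colon A \to B$ of $n$-categories factors as
\begin{equation*}
    A \cong A_n \to A_{n-1} \to \cdots \to A_0 = B,
\end{equation*}
where $A_\ell \to A_{\ell-1}$ is an $\ell$-collapse.
\end{lem}
\begin{proof}
For $\ell \ge 1$, let $A_\ell$ agree with $A$ in dimensions $\le \ell - 1$, and put $A_\ell(u,v) \eqdef B(qu,qv)$ for parallel $(\ell-1)$-cells $u, v$.
A cell of dimension $\ge \ell$ is thus a triple $(u,v,b)$.
Composition is componentwise for $i < \ell - 1$, and is otherwise given by
\begin{align*}
    (u,v,b) \comp{\ell-1} (v,w,b') &\eqdef (u,w,b \comp{\ell-1} b'), \\
    (u,v,b) \comp{i} (u,v,b') &\eqdef (u,v,b \comp{i} b') \qquad (i \ge \ell).
\end{align*}
The axioms are inherited from $A$ and $B$.

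The functor $A_\ell \to A_{\ell-1}$ retains the $(\ell-2)$-dimensional boundary of a cell and its image in $B$.
It is the identity in dimensions $\le \ell - 2$, and it is surjective on $(\ell-1)$-cells by (F1).
Between parallel $(\ell-1)$-cells $u, v$, it is the identity of $B(qu,qv)$.
So it is an $\ell$-collapse.

Finally, for parallel $(n-1)$-cells $u, v$, the functor $A(u,v) \to B(qu,qv)$ is an acyclic fibration of $0$-categories, that is, a bijection.
Hence $A \to A_n$ is an isomorphism.
\end{proof}

\begin{prop} \label{prop:top}
Let $1 \le n < \omega$, and let $F \colon A \to A'$ be a functor of $n$-categories which is bijective on cells of dimension $< n$.
The pushout along $F$, in $\nCat{n}$, of any acyclic fibration $A \to B$ is an acyclic fibration.
\end{prop}
\begin{proof}
Take the factorisation of Lemma \ref{lem:factor}, and let $A'_\ell \eqdef A_\ell \amalg_A A'$, computed in $\omegaCat$.
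We show by descending induction that $A_\ell \to A'_\ell$ is bijective in dimensions $\le \ell - 1$.
For $\ell = n$, this is the hypothesis.
If it holds for some $\ell \ge 1$, then $A'_\ell \to A'_{\ell-1}$ is an $\ell$-collapse by Lemma \ref{lem:pushout_collapse}.
Since $\ell$-collapses are bijective in dimensions $\le \ell - 2$, the claim follows for $\ell - 1$.

The functor $A' \to A'_0$ is therefore a composite of collapses, and so an acyclic fibration.
In particular it is surjective on cells.
Thus $A'_0$ is an $n$-category, and it is also the pushout in $\nCat{n}$.
\end{proof}

\subsection{Classification of cell attachments}

\begin{dfn}[$h$-cofibration]
A morphism $X \to Y$ of a model category is an \emph{$h$-cofibration} if, for every weak equivalence $A \to B$ of objects under $X$, the morphism $A \amalg_X Y \to B \amalg_X Y$ is a weak equivalence.
\end{dfn}

\begin{dfn}[Generating cofibrations]
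For an integer $k$ with $0 \le k \le n$, let $\iota_k \colon \partial O^k \to O^k$ be the inclusion.
If $n$ is finite, let $\iota_{n+1} \colon \partial O^{n+1} \to O^n$ identify the two top cells.
By (F2), these functors generate the cofibrations of $\nCat{n}$.
\end{dfn}

\begin{rmk} \label{rmk:codiscrete}
For $1 \le n < \omega$, the functor $U \colon \nCat{n} \to \nCat{(n-1)}$ which discards the $n$-cells has a right adjoint, which inserts exactly one $n$-cell $u \to v$ for each parallel pair $(u,v)$.
Hence $U$ preserves colimits.
It sends $\iota_n$ and $\iota_{n+1}$ to isomorphisms, so their pushouts are bijective on cells of dimension $< n$.
\end{rmk}

\begin{thm} \label{thm:cells}
Let $1 \le n \le \omega$.
The generating cofibration $\iota_k$ is an $h$-cofibration of $\nCat{n}$ if and only if $k \le 1$ or $k \ge n$.
In these cases, pushing out along $\iota_k$ also preserves acyclic fibrations.
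\end{thm}
\begin{proof}
Suppose first that $2 \le k < n$, and let $d \eqdef k - 2$.
Then $\sus^d G$ and $T_{d+3}$ are $n$-categories.
Let $C$ and $D$ be obtained from $\sus^d G$ and $\sus^d \bar G$ by attaching a $k$-cell $\alpha \colon t \to o$.
The functor $c_d$ extends to $C$ by sending $\alpha$ to the only $k$-cell of $T_{d+3}$.
By Proposition \ref{prop:obstruction}, $C \to D$ is not a folk equivalence.
Together with Lemma \ref{lem:f}, this shows that $\iota_k$ is not an $h$-cofibration.

For the converse, recall that a weak equivalence is an acyclic cofibration followed by an acyclic fibration, and that acyclic cofibrations are stable under all pushouts.
It is thus enough to prove the last assertion of the theorem.
Let $q \colon A \to B$ be an acyclic fibration.

If $k = 0$, the pushout of $q$ is its coproduct with the identity of $\mathbf{1}$.
If $k = 1$, let $A'$ be obtained by attaching a $1$-cell $a \to b$ to $A$.
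It has the same objects as $A$, and
\begin{equation*}
    A'(u,v) = A(u,v) \amalg \coprod_{r \ge 0} A(u,a) \times A(b,a)^r \times A(b,v),
\end{equation*}
with composition by concatenation.
The summand of index $r$ consists of the composites which use the new cell $r + 1$ times.
The same formula holds for $B$.
So the pushout of $q$ is surjective on objects, and between any two objects it is a coproduct of products of acyclic fibrations.
By (F1), it is an acyclic fibration.
If $k \ge n$, we apply Remark \ref{rmk:codiscrete} and Proposition \ref{prop:top}.
\end{proof}

\begin{cor} \label{cor:proper_iff}
The folk model structure on $\nCat{n}$ is left proper if and only if $n \le 2$.
\end{cor}
\begin{proof}
Corollary \ref{cor:variants} covers $n \ge 3$, and for $n = 0$ the weak equivalences are the bijections.
For $n \in \{1,2\}$, Theorem \ref{thm:cells} applies to every generating cofibration.
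Acyclic fibrations are closed under retracts and filtered colimits by (F1), so they are preserved by pushouts along all cofibrations.
The same then holds for weak equivalences, which recovers Lack's theorem.
\end{proof}

\section{Localisations which invert cells} \label{sec:localisation}

In this section $3 \le n \le \omega$, and all pushouts are taken in $\nCat{n}$ unless stated otherwise.
Since the inclusion into $\omegaCat$ preserves weak equivalences, a factorisation in $\Ho(\nCat{n})$ gives one in $\Ho(\omegaCat)$.

\subsection{Cells below the top dimension}

\begin{dfn}[Retractable cell]
A $k$-cell $a \colon u \to v$ is \emph{retractable} if there are a $k$-cell $a' \colon v \to u$ and $(k+1)$-cells
\begin{equation*}
    \eta \colon \id_u \to a \comp{k-1} a', \qquad \varepsilon \colon a \comp{k-1} a' \to \id_u.
\end{equation*}
\end{dfn}

\begin{rmk} \label{rmk:retractable}
Weakly invertible cells are retractable.
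So is any cell which an acyclic fibration sends to an identity: by (F1), we obtain $a'$, $\eta$ and $\varepsilon$ as lifts of identities.
\end{rmk}

\begin{lem} \label{lem:invert}
Let $1 \le k < n$, and let $j \colon O^k \to Y$ be a functor of $n$-categories which sends the top cell to a retractable cell.
Let $m \eqdef \max(k+1,3)$.
There are an acyclic fibration $A \to B$ of $n$-categories under $O^k$ and a functor $c' \colon A \amalg_{O^k} Y \to T_m$ which does not factor, in $\Ho(\nCat{n})$, through
\begin{equation*}
    g \colon A \amalg_{O^k} Y \to B \amalg_{O^k} Y.
\end{equation*}
\end{lem}
\begin{proof}
Put $d \eqdef m - 3$, $A \eqdef \sus^d P$ and $B \eqdef \sus^d \bar P$.
These are $n$-categories because $m \le n$, and $A \to B$ is an acyclic fibration by Lemma \ref{lem:f}.
In the notation of Definition \ref{dfn:cells}, let $O^k \to A$ classify $s$ if $k = 1$, and $\gamma$ if $k \ge 2$.
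Since $k < m$, the functor $c_d$ and the constant functor $Y \to T_m$ agree on $O^k$.
We let $c'$ be the functor that they induce on $C \eqdef A \amalg_{O^k} Y$.

By Proposition \ref{prop:obstruction}, it remains to find a $(d+2)$-cell $t \to o$ in $C$, where we identify cells of $A$ with their images.
If $k \ge 2$, then $\gamma$ is retractable in $C$, so there is a $k$-cell $\gamma' \colon s \to o$.
We take $\beta \comp{k-1} \gamma'$.
If $k = 1$, then $s$ is retractable in $C$, with witnesses $s', \eta, \varepsilon$.
We take the composite
\begin{equation*}
    t \xrightarrow{\ t \comp{0} \eta\ } t \comp{0} s \comp{0} s' \xrightarrow{\ \delta \comp{0} s'\ } s \comp{0} s' \xrightarrow{\ \varepsilon\ } o. \qedhere
\end{equation*}
\end{proof}

\begin{lem} \label{lem:local}
For all integers $1 \le k, m \le n$, the $n$-category $T_m$ is $\{\kappa_k\}$-local.
\end{lem}
\begin{proof}
Globes are cofibrant, so by (F2) the mapping spaces out of $O^k$ and $O^{k-1}$ may be computed in $\omegaCat$.
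A functor $C \to T_m$ is the same as a chain map from $\lambda C$ to the complex $R[m]$ concentrated in degree $m$.
By (F3), $\Map(\kappa_k, T_m)$ is therefore identified with $\Map(\lambda\kappa_k, R[m])$.
The complex $\lambda O^j$ is the cellular chain complex of a $j$-ball, so $\lambda\kappa_k$ is a quasi-isomorphism.
\end{proof}

\subsection{Cells of top dimension}

In this subsection $n$ is finite.
We write $\mathcal{D} \eqdef \nCat{(n,n-1)}$, and $L \colon \nCat{n} \to \mathcal{D}$ for the reflector, which is left Quillen by (F2).
An $n$-cell of an $n$-category is weakly invertible exactly when it is invertible.

\begin{lem} \label{lem:L}
The functor $L$ preserves folk equivalences.
\end{lem}
\begin{proof}
It preserves acyclic cofibrations, so we only need to consider an acyclic fibration $q \colon A \to B$.
The right adjoint of $U$ in Remark \ref{rmk:codiscrete} takes values in $\mathcal{D}$.
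By the Yoneda lemma, $UA \to ULA$ is an isomorphism, that is, $A \to LA$ is bijective on cells of dimension $< n$.
By Proposition \ref{prop:top}, the functor $LA \to B' \eqdef B \amalg_A LA$ is an acyclic fibration.
It is surjective on cells, so $B'$ belongs to $\mathcal{D}$.
Since $L$ preserves pushouts, $B' \cong LB' \cong LB$, and the acyclic fibration just obtained is $Lq$.
\end{proof}

\begin{prop} \label{prop:exists}
The left Bousfield localisation of $\nCat{n}$ at $\{\kappa_n\}$ exists, and its fibrant objects are the $(n,n-1)$-categories.
\end{prop}
\begin{proof}
Let $W$ be the class of functors that $L$ sends to folk equivalences.
It contains the acyclic fibrations by Lemma \ref{lem:L}.
A cofibration lies in $W$ if and only if $L$ sends it to an acyclic cofibration of $\mathcal{D}$.
As $L$ preserves colimits, such cofibrations are closed under pushouts and transfinite composites.
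By (F4), $W$ and the folk cofibrations define a model structure.

The $n$-category $LO^n$ is the $(n-1)$-fold suspension of the free isomorphism.
The unit $j \colon O^n \to LO^n$ attaches one $n$-cell and imposes two relations, so it is a cofibration between cofibrant objects, and it belongs to $W$.
An $n$-category has the right lifting property against $j$ if and only if it lies in $\mathcal{D}$.
Thus the fibrant objects lie in $\mathcal{D}$.
Conversely, the objects of $\mathcal{D}$ are fibrant in $\mathcal{D}$, so by adjunction they lift against every cofibration in $W$.

It remains to identify $W$ with the $\{\kappa_n\}$-local equivalences.
We have $\kappa_n = L\kappa_n \circ j$, and $L\kappa_n \colon LO^n \to O^{n-1}$ is an acyclic fibration.
If $T$ is local, every functor $O^n \to T$ therefore extends along $j$ up to homotopy.
It then extends strictly, because $j$ is a cofibration between cofibrant objects and $T$ is folk fibrant.
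So $T$ lies in $\mathcal{D}$.
On the other hand, for $T$ in $\mathcal{D}$, the Quillen adjunction and Lemma \ref{lem:L} give natural equivalences
\begin{equation*}
    \Map_{\nCat{n}}(X,T) \simeq \Map_{\mathcal{D}}(LX,T).
\end{equation*}
These show first that every object of $\mathcal{D}$ is local, and then that a functor is a local equivalence if and only if it belongs to $W$.
\end{proof}

\subsection{Existence of localisations}

\begin{thm} \label{thm:localisation}
Let $3 \le n \le \omega$, let $J$ be a non-empty set of integers $k$ with $1 \le k \le n$, and let $S \eqdef \{\kappa_k \mid k \in J\}$.
The left Bousfield localisation of $\nCat{n}$ at $S$ exists if and only if $n$ is finite and $J = \{n\}$.
\end{thm}
\begin{proof}
One direction is Proposition \ref{prop:exists}.
For the other, suppose that the localisation exists and that $J$ contains some $k < n$.
Factor $\kappa_k$ as a cofibration $j \colon O^k \to Y$ followed by a folk acyclic fibration.
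Then $j$ is an acyclic cofibration of the localisation, and it satisfies the hypothesis of Lemma \ref{lem:invert} by Remark \ref{rmk:retractable}.
That lemma provides a functor $c'$ and a commutative square
\begin{equation} \label{eq:square}
\begin{tikzcd}
    A \arrow[r] \arrow[d] & B \arrow[d] \\
    A \amalg_{O^k} Y \arrow[r, "g"] & B \amalg_{O^k} Y.
\end{tikzcd}
\end{equation}
The vertical functors are pushouts of $j$ and the top one is an acyclic fibration, so $g$ is an $S$-local equivalence by two-out-of-three.
By Lemma \ref{lem:local}, $T_m$ is $S$-local, so $\Map(g,T_m)$ is bijective on connected components.
Hence $c'$ factors through $g$ in $\Ho(\nCat{n})$, which contradicts Lemma \ref{lem:invert}.
\end{proof}

\begin{thm} \label{thm:fibrant}
Let $3 \le n \le \omega$ and $p \in \mathbb{N}$.
The following are equivalent.
\begin{enumerate}
    \item There is a model structure on $\nCat{n}$ whose cofibrations are the folk cofibrations, and whose fibrant objects are the $n$-categories in which every cell of dimension $> p$ is weakly invertible.
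    \item $n \le p + 1$.
\end{enumerate}
\end{thm}
\begin{proof}
For $n \le p$ we take the folk model structure, and for $n = p + 1$ that of Proposition \ref{prop:exists}.

Suppose that $n \ge p + 2$ and that such a model structure $\mathcal{M}$ exists.
Its acyclic fibrations are the folk ones.
Let $k \eqdef \max(p+1,2)$, so that $p < k < n$, and let $j \colon O^k \to Y$ be an acyclic cofibration of $\mathcal{M}$ with fibrant codomain.
The top cell becomes weakly invertible in $Y$, so Lemma \ref{lem:invert} applies.
By two-out-of-three in \eqref{eq:square}, $g$ is a weak equivalence of $\mathcal{M}$.
Write $g = q \circ i$, where $i$ is an acyclic cofibration of $\mathcal{M}$ and $q$ is an acyclic fibration.
The $m$-groupoid $T_m$ is fibrant in $\mathcal{M}$, so $c'$ extends along $i$.
Since $q$ is a folk equivalence, $c'$ factors through $g$ in $\Ho(\nCat{n})$, a contradiction.
\end{proof}

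\begin{comm}
The generating cofibrations of $\nCat{n}$ have cofibrant domains, so all the localisations in Theorem \ref{thm:localisation} exist as left semi-model structures \cite{BataninWhite}.
The proof shows which axiom is lost.
The functor $j$ is an acyclic cofibration between cofibrant objects, but at least one of its two pushouts in \eqref{eq:square} is not a local equivalence.
\end{comm}

\end{document}
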